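\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\def\prob{\mathbb{P}}
\def\expe{\mathbb{E}}
\def\mbf{\mathbf}
\def\mc{\mathcal}
\def\wstd{\mc{W}_{\mathrm{std}}}
\def\capdep{C_{\mathrm{dep}}}
\def\rmin{R_{\min}}
\def\Mhi{M^{\ast}}

\title{Threshold decoding for AVC models: short proofs of the nosy noise and rateless coding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an arbitrarily varying channel (AVC) a jammer controls the channel state. Sarwate and Gastpar found the randomized coding capacity when the jammer sees the transmitted codeword, showed that a short key achieves it, and built rateless codes for jammers with and without this knowledge. This paper derives all three results, with their error bounds, from one decoding rule: add up the empirical mutual information chunk by chunk and compare the sum with a fixed threshold. The analysis is self-contained and needs no typical sets, exponentially large lists, or AVC error exponents. It also shows that the rateless codes work without the channel state information assumed in the original theorems.
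\end{abstract}

\section{Introduction}

A radio link may share its band with a hostile transmitter, and a packet may cross a relay that has been taken over. In neither case is there a reliable statistical description of the interference. The arbitrarily varying channel (AVC) does without one. A \textit{jammer} picks the channel state at each time, and the encoder and decoder protect themselves with a shared secret \textit{key}. Besides the worst-case rate, one wants to know how long the key must be, and whether transmission can end early when the jamming is mild.

Sarwate and Gastpar \cite{SG} answered these questions in three theorems. The first gives the capacity under ``nosy noise,'' where the jammer sees the codeword, and bounds the error in terms of the key size. The other two give rateless codes for input-independent and input-dependent state, assuming that the decoder is supplied with estimates of the channel. Their proofs for nosy noise form exponentially large lists from typical shells around the output, concatenate these lists in the rateless case, subsample using Sanov's theorem, and invoke an authentication lemma. Their proof for input-independent state starts from a known error exponent and then thins, permutes, nests, and derandomizes the code.

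In this paper we prove the three theorems by one short argument. The decoder cuts each codeword into chunks and adds up their empirical mutual informations with the output. Three observations do the work.
\begin{itemize}
\item The test does not refer to the channel. One exponential moment bounds the chance that an unrelated codeword ever passes it, for every output sequence.
\item By convexity, each chunk of the transmitted codeword contributes on average at least the mutual information of the realized channel. The contributions are bounded and independent, so Hoeffding's inequality applies. Nothing has to be estimated or shown to be typical.
\item A two-line selection lemma gives both the constant list size needed for nosy noise and the small key needed for input-independent state.
\end{itemize}

\subsection*{Related work and context}

The AVC is due to Blackwell, Breiman, and Thomasian \cite{BBT}, and its randomized coding capacity under state constraints to Csisz\'ar and Narayan \cite{CN}. Ahlswede \cite{A78} showed how to shorten the key when the jammer does not see the codeword, and our Lemma~\ref{lem:select} is a form of his Chernoff bound argument. In \cite{SG} his technique is applied to the codes of Hughes and Thomas \cite{HT}.

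For a jammer who sees the codeword, the plan of list decoding and then authenticating with the key is Langberg's \cite{L04}. It is followed in \cite{SG}, and we keep it. The tag we use is the standard polynomial one \cite{dB}. The list codes used in \cite{SG} extend those of Ahlswede \cite{A93} and are constructed in \cite{SGlist}. Bounding list sizes by a union bound over outputs is classical \cite{Elias}; see \cite{ZBJ} for general noiseless adversarial channels. The amount of key required is studied further in \cite{BBJ}, and \cite{DJLSZ} surveys the area.

Decoding by empirical mutual information goes back to Goppa \cite{Goppa}, and Tchamkerten and Telatar \cite{TT} used it in stopping rules. The closest precedent for our decoder is the work of Lomnitz and Feder \cite{LF,LF2}. They achieve the empirical mutual information with no channel model, using unlimited common randomness, and point out that rates for AVCs follow by the law of large numbers. Our Lemma~\ref{lem:test}(a) is a chunked version of \cite[Lemma~1]{LF}. Eswaran et al.\ \cite{ESSG} avoid state information in a different way, by random training. What we add is that a chunked threshold test, analyzed by convexity, combines directly with a short key and replaces the separate constructions of \cite{SG}.

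Section~\ref{sec:defs} fixes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:derand} presents the test and the derandomization, and proves the capacity theorem. Sections~\ref{sec:std} and \ref{sec:nosy} deduce the two rateless theorems.

\section{Channel models and definitions \label{sec:defs}}

An AVC is a family of channels $W(y|x,s)$ with finite input, state, and output alphabets $\mc{X},\mc{S},\mc{Y}$. We assume $|\mc{X}|,|\mc{Y}|\ge 2$. Given sequences $\mbf{x}$ and $\mbf{s}$ of length $n$, the output has distribution $\prod_t W(y_t|x_t,s_t)$. State $s$ has cost $l(s)\in[0,\lambda^*]$, and some state $s_0$ has cost $0$. For $\Lambda\ge0$ let $\mc{S}^n(\Lambda)$ be the set of $\mbf{s}$ with $\sum_t l(s_t)\le n\Lambda$. Logarithms are natural and $[N]=\{1,\dots,N\}$.

\subsection{Point-to-point channel coding}

In a randomized code with $N$ messages and $K$ keys, the encoder and decoder share a random key $k$ taking at most $K$ values. Message $i$ is sent as $\mbf{x}(i,k)\in\mc{X}^n$, and the rate is $n^{-1}\log N$. The jammer knows the code and the message but not the key. A \textit{standard} jammer fixes $\mbf{s}$ in advance. A \textit{nosy} jammer sets $\mbf{s}=J(\mbf{x}(i,k))$ for a map $J$ of its choice.

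The \textit{nosy maximal error} $\hat\varepsilon$ is the probability of wrong decoding, over the key and the channel, maximized over $i$ and $J:\mc{X}^n\to\mc{S}^n(\Lambda)$. The capacity $\hat C_r(\Lambda)$ is the supremum of the rates at which $\hat\varepsilon$ can be made to vanish as $n\to\infty$, with no limit on $K$.

\subsection{Information quantities}

Write $I(P,V)$ for the mutual information of a channel $V$ with input distribution $P$, and $I(P,\mc{V})$ for its minimum over $V\in\mc{V}$. Let $\wstd(\Lambda)$ be the set of channels $\sum_s Q(s)W(y|x,s)$ with $\sum_s Q(s)l(s)\le\Lambda$. For a conditional distribution $U(s|x)$ put $W_U(y|x)=\sum_s U(s|x)W(y|x,s)$, and define
\begin{align*}
F(P,\Lambda)&=\min\Big\{I(P,W_U):\\
&\hspace{1.6cm}\sum_{x,s}P(x)U(s|x)l(s)\le\Lambda\Big\},\\
\capdep(\Lambda)&=\max_P F(P,\Lambda).
\end{align*}
The function $F$ is lower semicontinuous. Indeed, if $(P_r,\Lambda_r)\to(P,\Lambda)$, every limit point of the minimizers $U_r$ is feasible for $(P,\Lambda)$, and $I$ is continuous.

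Let $\mc{T}_c(P)$ be the set of sequences in $\mc{X}^c$ of type $P$, and let $\hat I(\mbf{x};\mbf{y})$ be the mutual information of the joint type of $(\mbf{x},\mbf{y})$. Apart from the inequalities of Markov, Chebyshev, and Fano, we use only these textbook facts \cite{CK,Hoeffding}.
\begin{enumerate}
\item[(F1)] $I(P,V)$ is continuous, concave in $P$, convex in $V$, and lies in $[0,\log|\mc{X}|]$.
\item[(F2)] Sequences of length $c$ over an alphabet $\mc{A}$ have at most $(c+1)^{|\mc{A}|}$ types. For a type $P$ we have $|\mc{T}_c(P)|\ge(c+1)^{-|\mc{X}|}e^{cH(P)}$. At most $e^{cH_Q(X|Y)}$ sequences $\mbf{x}$ have joint type $Q$ with a given $\mbf{y}$.
\item[(F3)] (Hoeffding.) A sum of $M$ independent variables, each confined to an interval of length $r$, falls $w>0$ or more below its mean with probability at most $\exp(-2w^2/(Mr^2))$.
\end{enumerate}

\subsection{Rateless codes}

A block of length $n=\Mhi c$ is cut into chunks of length $c$, and $\mbf{z}^{(m)}$ denotes the $m$-th chunk of $\mbf{z}$. Every chunk of every codeword has the same type $P$. After any chunk the decoder may end the transmission with one bit of feedback. The states are now unconstrained, and a nosy jammer sees the whole codeword in advance. In the analysis we let the channel run for all $n$ uses, which does not affect what happens before the decoder stops.

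The \textit{realized channel} $V_m$ of chunk $m$ is defined as in \cite{SG}. For a standard jammer, $V_m(y|x)$ is the average of $W(y|x,s_t)$ over all times $t$ in the chunk. For a nosy jammer, it is the average over those times in the chunk at which $x_t=x$. Put
\begin{align*}
A_M&=c\sum_{m=1}^M I(P,V_m),\\
M(h)&=\min\{M\le\Mhi: A_M\ge h\},\\
\tau_\epsilon&=\min\Big\{M\le\Mhi:\frac{\log N}{Mc}<\frac{A_M}{Mc}-\epsilon\Big\},
\end{align*}
with $\min\emptyset=\infty$. Thus $\tau_\epsilon$ is the first time at which the empirical rate is more than $\epsilon$ below the average mutual information.

Our decoders keep sets of \textit{candidates} $D_1\subseteq\dots\subseteq D_{\Mhi}\subseteq[N]$, where $D_M$ depends only on the key and the first $M$ output chunks. When $i$ is sent, we say that the code \textit{meets the deadline} $\tau$ if
\begin{align*}
D_{\Mhi}\subseteq\{i\},\quad\text{and}\quad i\in D_\tau\ \text{ if }\tau<\infty.
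\end{align*}
On this event every later deadline is met too, and $D_M=\{i\}$ whenever $\tau\le M\le\Mhi$. So a decoder that stops at any time from $\tau$ on is correct. A decoder that stops at its first candidate is also correct, and stops by time $\tau$.

\subsection{Partial channel state information}

We need side information only to compare with \cite{SG}, which has two models for it. Let $\Lambda_M$ be the average cost of the first $Mc$ states. From \textit{$\epsilon$-cost-consistent} information the decoder obtains a number $\hat\Lambda_M\in[\Lambda_M,\Lambda_M+\epsilon]$. With \textit{$\epsilon$-consistent} information it receives sets of channels $\mc{V}_m\ni V_m$ such that $I(P,\mc{V}_m)\ge I(P,V_m)-\epsilon$.

\section{Main results and contributions \label{sec:main}}

\subsection{Point-to-point AVCs}

The first result is Theorem~1 of \cite{SG}. We prove it in Section~\ref{sec:auth}.

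\begin{theorem}\label{thm:cap}
For every AVC and every $\Lambda\ge0$ we have $\hat C_r(\Lambda)=\capdep(\Lambda)$. Moreover, for each $\epsilon>0$ there are $\hat E(\epsilon)>0$ and $n_0$ such that, whenever $n\ge n_0$ and $n^2\le K\le e^{n\epsilon}$, some code with $K$ keys has rate at least $\capdep(\Lambda)-\epsilon$ and
\begin{align}
\hat\varepsilon\le e^{-n\hat E(\epsilon)}+\frac{12\,n\,\capdep(\Lambda)\log|\mc{Y}|}{\epsilon\sqrt K\log K}.\label{eq:main}
\end{align}
\end{theorem}

\subsection{Rateless coding}

The next two theorems share their hypotheses. Fix $\rmin>0$ and $0<\epsilon<1$. Let $c\ge c_0$, where $c_0$ depends only on $\rmin$, $\epsilon$, and the alphabets. Let $n$ be a multiple of $c$, let $P$ be a type with denominator $c$, and let
\begin{align}
N=\lceil e^{n\rmin}\rceil,\qquad 4\le K\le e^{2n/c^3}.\label{eq:range}
\end{align}
The key is uniform on $[K]$. Implied constants depend only on $\rmin$ and the alphabets.

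\begin{theorem}\label{thm:std}
There is a rateless code that, for every message and every standard jammer, meets the deadline $\tau_\epsilon$ except with probability $O(c^3/K)$.
\end{theorem}

\begin{theorem}\label{thm:nosy}
There is a rateless code that, for every message and every nosy jammer, meets the deadline $\tau_\epsilon$ except with probability $O\big(n/(\epsilon\sqrt K\log K)\big)$.
\end{theorem}

Theorems~2 and 3 of \cite{SG} take $c=n^{1/4}$, for which (\ref{eq:range}) allows all $K$ up to $e^{2c}$. The former asks for error $O(n/K)$ for some $K$ with $K/n\to\infty$, and Theorem~\ref{thm:std} gives $O(n^{3/4}/K)$. The latter asks for the error in Theorem~\ref{thm:nosy} when $K=O(e^c)$. We recover their decoding times in Sections~\ref{sec:stdcsi} and \ref{sec:nosycsi}. If $P$ is not a type, use the nearest type and replace $\epsilon$ by $\epsilon/2$; for large $c$ the rounding changes every $I(P,V)$ by less than $\epsilon/2$.

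\begin{example}[Bit flipping]
Let $y=x\oplus s$ and $l(s)=s$, with $P$ uniform on $\{0,1\}$. For either jammer, Fano's inequality and the concavity of the binary entropy $h_b$ give $A_M\ge Mc(\log2-h_b(\Lambda_M))$. So with high probability both codes have decoded once the empirical rate falls below $\log2-h_b(\Lambda_M)-\epsilon$. The decoder is never told the fraction $\Lambda_M$ of flipped bits.
\end{example}

\section{A threshold test and partial derandomization \label{sec:derand}}

\subsection{The coding strategy}

Define a penalty $\rho$ and a score $S_M$ by
\begin{align*}
\rho&=\frac{2|\mc{X}||\mc{Y}|\log(c+1)}{c},\\
S_M(\mbf{x},\mbf{y})&=c\sum_{m=1}^M\Big(\hat I(\mbf{x}^{(m)};\mbf{y}^{(m)})-\rho\Big).
\end{align*}
Note that $\rho\to0$ as $c\to\infty$. Given a threshold $\Gamma$, we say that $\mbf{x}$ \textit{passes} against $\mbf{y}$ if $S_M(\mbf{x},\mbf{y})\ge\Gamma$ for some $M\le\Mhi$. All our codes run as follows.

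\textbf{Algorithm I: Threshold decoding}
\begin{enumerate}
\item With key $k$ and message $i$, the encoder sends $\mbf{x}(i,k)$ one chunk at a time.
\item After chunk $M$, the decoder forms $D_M$ by adding to its candidates every $j$ with $S_M(\mbf{x}(j,k),\mbf{y})\ge\Gamma$.
\item When it stops, the decoder outputs its candidate if there is exactly one, and an arbitrary message otherwise.
\end{enumerate}

A \textit{random codeword} will mean one whose chunks are independent and uniform on $\mc{T}_c(P)$.

\begin{lemma}[Threshold test]\label{lem:test}
(a) A random codeword passes against any fixed $\mbf{y}$ with probability at most $e^{-\Gamma}$.

(b) Suppose the pairs $(\mbf{x}^{(m)},\mbf{y}^{(m)})$ are independent, each $\mbf{x}^{(m)}$ has type $P$, and the joint type of the $m$-th pair has mean $P(x)V_m(y|x)$. If $A_M\ge\Gamma+2n\rho$, then
\begin{align*}
\prob\big(S_M(\mbf{x},\mbf{y})<\Gamma\big)\le p:=e^{-8n/c^3}.
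\end{align*}
\end{lemma}

\subsection{Derandomization: one selection lemma}

\begin{lemma}[Selection]\label{lem:select}
Let $\Omega$ be a finite set and $\theta>0$. Let $Z_{j,\omega}\in[0,1]$ be finitely many random variables. Suppose that for each $\omega\in\Omega$ the $Z_{j,\omega}$ are independent and $\sum_j\expe Z_{j,\omega}\le e^{-\theta}$. Then there is an outcome in which
\begin{align*}
\sum_j Z_{j,\omega}\le\frac{1+\log|\Omega|}{\theta}\quad\text{for all }\omega\in\Omega.
\end{align*}
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Nosy noise: message authentication \label{sec:auth}}

\begin{lemma}[Code for nosy noise]\label{lem:code}
Let $N\ge2$ and $\theta>0$, let $q$ be a prime power, and put
\begin{align*}
L&=\frac{1+n\log|\mc{Y}|}{\theta},\qquad d=\Big\lceil\frac{\log N}{\log q}\Big\rceil,\\
h&=\log(Nq)+\theta+2n\rho.
\end{align*}
There is a rateless code with $N$ messages and $q^2$ equally likely keys that, for every message and every nosy jammer, meets the deadline $M(h)$ except with probability at most $p+Ld/q$.
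\end{lemma}

\begin{IEEEproof}
\textbf{Codebook.} Set $\Gamma=\log(Nq)+\theta$. Draw independent random codewords $\mbf{z}(j,u)$ for $(j,u)\in[N]\times\mathbb{F}_q$. By Lemma~\ref{lem:test}(a), the expected number that pass against a given $\mbf{y}$ is at most $e^{-\theta}$. Apply Lemma~\ref{lem:select} to the indicators of passing, with $\Omega=\mc{Y}^n$. This fixes a codebook in which, for every $\mbf{y}$, at most $L$ pairs $(j,u)$ have a passing codeword.

\textbf{Key.} Since $q^d\ge N$, we can give the messages distinct polynomials $f_j$ over $\mathbb{F}_q$ of degree at most $d$ with zero constant term. The key is a uniform pair $(a,b)\in\mathbb{F}_q^2$, and message $j$ is encoded as $\mbf{z}(j,f_j(a)+b)$. Fix the message $i$ and the jammer, and let $u=f_i(a)+b$.

\textbf{Wrong candidates.} The tag $u$ is independent of $a$. The codeword, the states, and hence the output depend on the key only through $u$. So $a$ is still uniform given $(u,\mbf{y})$. A message $j\ne i$ becomes a candidate only if
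\begin{align*}
f_j(a)-f_i(a)=u'-u
\end{align*}
for one of the at most $L$ passing pairs $(j,u')$. As $f_j-f_i$ is a nonconstant polynomial, each such equation has at most $d$ solutions $a$. A wrong candidate therefore appears with probability at most $Ld/q$.

\textbf{The right candidate.} Given $u$, the codeword and the states are fixed, and so are the $V_m$ and $M(h)$. The output chunks are then independent, and the joint type of chunk $m$ has mean $P(x)V_m(y|x)$. If $M(h)<\infty$, Lemma~\ref{lem:test}(b) shows that $i\notin D_{M(h)}$ with probability at most $p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:cap}]
Write $C=\capdep(\Lambda)$.

\textbf{Converse.} Take a code with $N$ messages and error $\hat\varepsilon$, and fix $0<\alpha<1$. For each type $P$ of length $n$, take a minimizer in $F(P,\Lambda)$ and mix it with the constant state $s_0$, giving $s_0$ weight $\alpha$. Call the result $U_P$. By (F1), $I(P,W_{U_P})\le C+\alpha\log|\mc{X}|$.

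Consider a jammer that finds the type $P$ of the codeword and draws each $s_t$ independently from $U_P(\cdot|x_t)$. Its expected cost is at most $(1-\alpha)n\Lambda$. By Chebyshev's inequality the cost exceeds $n\Lambda$ with probability at most $\beta_n=(\lambda^*)^2/(n\alpha^2\Lambda^2)$; if $\Lambda=0$ we may take $\beta_n=0$. Sending $s_0$ throughout on that event would make the attack a mixture of admissible maps $J$. Hence the unmodified attack causes error at most $\hat\varepsilon+\beta_n$.

Let the message be uniform and let $T$ be the type of the codeword. Given the key and $T=P$, the channel is the memoryless channel $W_{U_P}$, and the input distribution averaged over time is $P$. Fano's inequality, (F1), and (F2) give
\begin{align*}
&(1-\hat\varepsilon-\beta_n)\log N-\log2\\
&\qquad\le I(\mbf{x};\mbf{y}\,|\,k)\le H(T)+I(\mbf{x};\mbf{y}\,|\,k,T)\\
&\qquad\le|\mc{X}|\log(n+1)+n(C+\alpha\log|\mc{X}|).
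\end{align*}
Divide by $n$, let $n\to\infty$ and $\hat\varepsilon\to0$, and then let $\alpha\to0$. This gives $\hat C_r(\Lambda)\le C$.

\textbf{Achievability.} If $\epsilon\ge C$ one message suffices, so let $\epsilon<C$ and put $\gamma=\epsilon/30$. By lower semicontinuity there are a rational $P$ and a $\Lambda'>\Lambda$ with $F(P,\Lambda')\ge C-\gamma$. Fix a multiple $c$ of the denominator of $P$ with $2\rho\le\gamma$. This $c$ does not grow with $n$.

We use the first $n'=c\lfloor n/c\rfloor$ positions and fill the rest with a fixed letter. Apply Lemma~\ref{lem:code} at length $n'$ with
\begin{align*}
N=\lceil e^{n(C-\epsilon)}\rceil,\qquad\theta=2n\epsilon/5,
\end{align*}
and with $q$ the largest power of two not exceeding $\sqrt K$. Decode after the last chunk. Since $\log q\le n\epsilon/2$, for large $n$
\begin{align*}
h\le n(C-2\gamma)+\log2\le n'(C-\gamma).
\end{align*}
The average of the $V_m$ is $W_U$, where $U$ is the conditional type of the states given the inputs on the first $n'$ positions. Its cost is at most $n\Lambda/n'$, which is at most $\Lambda'$ for large $n$. By convexity, every admissible jammer therefore has
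\begin{align*}
A_{\Mhi}\ge n'I(P,W_U)\ge n'F(P,\Lambda')\ge h.
\end{align*}
So $M(h)$ is finite and $\hat\varepsilon\le e^{-8n'/c^3}+Ld/q$.

For large $n$ the first term is at most $e^{-n\hat E(\epsilon)}$ with $\hat E(\epsilon)=4/c^3$. For the second, uniformly in the allowed $K$,
\begin{align*}
L&\le(5/2+o(1))\log|\mc{Y}|/\epsilon,\\
d&\le\log(Nq)/\log q\le nC/\log q,\\
q\log q&\ge(1/4-o(1))\sqrt K\log K,
\end{align*}
where the last line uses $q>\sqrt K/2$ and $K\ge n^2$. This proves (\ref{eq:main}) with $10+o(1)$ in place of $12$. Taking $K=n^2$ makes the bound vanish, so $\hat C_r(\Lambda)\ge C$.
\end{IEEEproof}

\section{Rateless coding under maximal error \label{sec:std}}

Both rateless theorems use the following observation. Put $\sigma=\epsilon\rmin/\log|\mc{X}|$. If $\tau_\epsilon=M<\infty$, then $n\rmin\le\log N<A_M\le Mc\log|\mc{X}|$, and so $A_M>\log N+\epsilon Mc\ge\log N+n\sigma$. Hence
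\begin{align}
M(h)\le\tau_\epsilon\quad\text{whenever}\quad h\le\log N+n\sigma.\label{eq:slack}
\end{align}
Choose $c_0$ so that $2\rho+8/c^3\le\sigma/2$ for all $c\ge c_0$.

\subsection{Proof of Theorem \ref{thm:std}}

\begin{IEEEproof}
Draw all $NK$ codewords $\mbf{x}(j,k)$ as independent random codewords, and set $\Gamma=\log N+8n/c^3$. By (\ref{eq:slack}) it suffices to meet the deadline $M(\Gamma+2n\rho)$. For $\omega=(i,\mbf{s})\in[N]\times\mc{S}^n$, let $Z_{k,\omega}$ be the probability over the channel noise that this deadline is not met under key $k$. It depends only on the codewords of key $k$, so these variables are independent for fixed $\omega$.

Each letter of a random codeword has distribution $P$. So the joint type of chunk $m$ of the sent codeword and the output has mean $P(x)V_m(y|x)$, and different chunks are independent. The other codewords are independent of the output. The two parts of Lemma~\ref{lem:test} give $\expe Z_{k,\omega}\le p+Ne^{-\Gamma}=2p$.

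By (\ref{eq:range}), $2Kp\le K^2p\le e^{-4n/c^3}$. Lemma~\ref{lem:select} with $\theta=4n/c^3$ now gives a code in which, for all $\omega$,
\begin{align*}
\frac1K\sum_kZ_{k,\omega}\le\frac{c^3(1+\log N+n\log|\mc{S}|)}{4nK},
\end{align*}
and this is $O(c^3/K)$.
\end{IEEEproof}

\subsection{Stopping with cost information \label{sec:stdcsi}}

Let $g(\epsilon)$ be $\epsilon$ plus the supremum over $P$ and $\Lambda$ of $I(P,\wstd(\Lambda))-I(P,\wstd(\Lambda+\epsilon))$. A state distribution of cost at most $\Lambda+\epsilon$ can be brought to cost at most $\Lambda$ by moving mass $O(\epsilon)$ to $s_0$. Since $I$ is uniformly continuous, $g(\epsilon)\to0$ as $\epsilon\to0$. The average of $V_1,\dots,V_M$ lies in $\wstd(\Lambda_M)$, so by convexity
\begin{align*}
I(P,\wstd(\Lambda_M))-g(\epsilon)&\le I(P,\wstd(\hat\Lambda_M))-\epsilon\\
&\le\frac{A_M}{Mc}-\epsilon.
\end{align*}

Let the decoder stop when $(\log N)/(Mc)$ first falls below the middle quantity. This never happens before $\tau_\epsilon$, so the error bound of Theorem~\ref{thm:std} holds. It always happens by the time the rate falls below the left quantity, which is the decoding time in \cite[Theorem~2]{SG}. Both statements remain true if stopping is allowed only from some chunk $M_\ast$ on, as in \cite{SG}.

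\section{Rateless coding for input-dependent state \label{sec:nosy}}

\subsection{Proof of Theorem \ref{thm:nosy}}

\begin{IEEEproof}
Apply Lemma~\ref{lem:code} with $\theta=n\sigma/2$ and with $q$ the largest power of two not exceeding $\sqrt K$. By (\ref{eq:range}), $\log2\le\log q\le n/c^3$. The choice of $c_0$ then gives $h\le\log N+n\sigma$ and $\log(Nq)\le2n\rmin$. By (\ref{eq:slack}), the deadline $\tau_\epsilon$ is met except with probability $p+Ld/q$. Here $p\le K^{-4}$, $L=O(1/\sigma)$, $d\le2n\rmin/\log q$, and $q\log q\ge\frac18\sqrt K\log K$. The claimed bound follows. To use a key uniform on $[K]$, reduce it modulo $q^2$, which at most doubles the probability of any event.
\end{IEEEproof}

\subsection{Stopping with channel estimates \label{sec:nosycsi}}

For $\epsilon$-consistent side information,
\begin{align*}
\frac{A_M}{Mc}-2\epsilon\le\frac1M\sum_{m=1}^MI(P,\mc{V}_m)-\epsilon\le\frac{A_M}{Mc}-\epsilon.
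\end{align*}
Let the decoder again stop when the empirical rate first falls below the middle quantity. It stops no earlier than $\tau_\epsilon$, so the error bound of Theorem~\ref{thm:nosy} holds. It stops no later than $\tau_{2\epsilon}$, which is the decoding time in \cite[Theorem~3]{SG}. A lower limit $M_\ast$ is handled as before.

The decoding times in \cite{SG} are written as equalities, although the decoder there has only estimates and the proofs bound the time from above. Either reading is covered here: when the deadline $\tau_\epsilon$ is met, $D_M=\{i\}$ at the stated time as well.

\section{Discussion}

The three theorems of \cite{SG} rest on two properties of one statistic. It has a small exponential moment for an unrelated codeword, and a large mean for the transmitted one. The two jamming models differ only in where the selection lemma is applied: to all outputs for a nosy jammer, and to all messages and state sequences for a standard one.

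Side information plays no part in reliability. A decoder that stops at its first candidate needs none, and finishes by $\tau_\epsilon$ with high probability. Estimates of the channel only turn this into a sure bound on the decoding time. The code of Theorem~\ref{thm:nosy} does not even depend on $W$.

We have not tried to minimize the key, and decoding is by exhaustive search. As in \cite{SG}, the input type is fixed throughout. Langberg and Sabag \cite{LS} show that a single input distribution can be suboptimal for rateless coding under a competitive criterion.

\appendix

\subsection{Proof of Lemma \ref{lem:test}}

\begin{IEEEproof}
(a) Consider one chunk, with $\mbf{x}$ uniform on $\mc{T}_c(P)$ and $\mbf{y}$ fixed. A sequence having joint type $Q$ with $\mbf{y}$ has $\hat I=H(P)-H_Q(X|Y)$. By (F2), each joint type thus contributes at most $e^{cH(P)}$ to $\sum_{\mbf{x}}e^{c\hat I(\mbf{x};\mbf{y})}$, and
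\begin{align*}
\expe\,e^{c\hat I(\mbf{x};\mbf{y})}\le(c+1)^{|\mc{X}||\mc{Y}|+|\mc{X}|}\le\tfrac12e^{c\rho}.
\end{align*}
The chunks of a random codeword are independent, so $\expe\,e^{S_M}\le2^{-M}$. By Markov's inequality it passes with probability at most $\sum_{M\ge1}2^{-M}e^{-\Gamma}=e^{-\Gamma}$.

(b) Write the joint type of chunk $m$ as $P(x)\hat V_m(y|x)$. Then $\expe\hat V_m=V_m$ on the support of $P$, and convexity gives $\expe\,I(P,\hat V_m)\ge I(P,V_m)$. Hence $\expe S_M\ge A_M-n\rho\ge\Gamma+n\rho$. Each of the $M\le n/c$ independent terms of $S_M$ lies in an interval of length $c\log|\mc{X}|$. By (F3) and $\rho\ge2\log|\mc{X}|/c$,
\begin{align*}
\prob(S_M<\Gamma)\le\exp\Big(-\frac{2n\rho^2}{c\log^2|\mc{X}|}\Big)\le e^{-8n/c^3}.
\end{align*}
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:select}}

\begin{IEEEproof}
For $z\in[0,1]$ we have $e^{\theta z}\le1+e^\theta z$. By independence,
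\begin{align*}
\expe\sum_\omega e^{\theta\sum_jZ_{j,\omega}}\le\sum_\omega\exp\Big(e^\theta\sum_j\expe Z_{j,\omega}\Big)\le e|\Omega|.
\end{align*}
In some outcome the sum over $\omega$ is at most $e|\Omega|$, and then so is each of its terms.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{SG} A.~D. Sarwate and M.~Gastpar, ``Rateless codes for AVC models,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, pp.~3105--3114, 2010. arXiv:0711.3926.

\bibitem{BBT} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~558--567, 1960.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Arbitrarily varying channels with constrained inputs and states,'' \emph{IEEE Trans. Inf. Theory}, vol.~34, no.~1, pp.~27--34, 1988.

\bibitem{A78} R.~Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~44, pp.~159--175, 1978.

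\bibitem{HT} B.~L. Hughes and T.~G. Thomas, ``On error exponents for arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~1, pp.~87--98, 1996.

\bibitem{L04} M.~Langberg, ``Private codes or succinct random codes that are (almost) perfect,'' in \emph{Proc. IEEE FOCS}, 2004.

\bibitem{dB} B.~den Boer, ``A simple and key-economical unconditional authentication scheme,'' \emph{J. Comput. Security}, vol.~2, pp.~65--71, 1993.

\bibitem{A93} R.~Ahlswede, ``The maximal error capacity of arbitrarily varying channels for constant list sizes,'' \emph{IEEE Trans. Inf. Theory}, vol.~39, no.~4, pp.~1416--1417, 1993.

\bibitem{SGlist} A.~D. Sarwate and M.~Gastpar, ``State constraints and list decoding for the AVC,'' arXiv:cs/0701146.

\bibitem{Elias} P.~Elias, ``Error-correcting codes for list decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, no.~1, pp.~5--12, 1991.

\bibitem{ZBJ} Y.~Zhang, A.~J. Budkuley, and S.~Jaggi, ``Generalized list decoding,'' arXiv:1909.04264.

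\bibitem{BBJ} S.~Bhattacharya, A.~J. Budkuley, and S.~Jaggi, ``Shared randomness in arbitrarily varying channels,'' in \emph{Proc. IEEE ISIT}, 2019.

\bibitem{DJLSZ} B.~K. Dey, S.~Jaggi, M.~Langberg, A.~D. Sarwate, and Y.~Zhang, ``Codes for adversaries: Between worst-case and average-case jamming,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~21, no.~3--4, pp.~300--588, 2024.

\bibitem{Goppa} V.~D. Goppa, ``Nonprobabilistic mutual information without memory,'' \emph{Probl. Control Inf. Theory}, vol.~4, pp.~97--102, 1975.

\bibitem{TT} A.~Tchamkerten and I.~E. Telatar, ``Variable length coding over an unknown channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~5, pp.~2126--2145, 2006.

\bibitem{LF} Y.~Lomnitz and M.~Feder, ``Communication over individual channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~11, pp.~7333--7358, 2011. arXiv:0901.1473.

\bibitem{LF2} Y.~Lomnitz and M.~Feder, ``Communication over individual channels: a general framework,'' arXiv:1203.1406.

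\bibitem{ESSG} K.~Eswaran, A.~D. Sarwate, A.~Sahai, and M.~Gastpar, ``Zero-rate feedback can achieve the empirical capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~25--39, 2010.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{LS} M.~Langberg and O.~Sabag, ``Competitive analysis of arbitrary varying channels,'' arXiv:2407.02949.

\end{thebibliography}

\end{document}
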